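# A pressure-robust Trefftz DG method for the Oseen problem with no resolution condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stocker, Voulis, Lehrenfeld and Lederer proved quasi-optimality of an embedded Trefftz DG method for the Oseen problem. Their theorem needs a simplicial mesh with small cell Péclet numbers, and its velocity bound contains the pressure. We remove all three restrictions, keeping the number of unknowns and the stencil. The constant in our energy estimate is independent of the viscosity and of the convection field, which may be any bounded divergence-free field. The key is a spectral gap for the Oseen operator on divergence-free polynomials that is uniform over all coefficients. The method has to be modified: we show that the original one can fail to have a solution.

## 1. Known results and what is new

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. Let $\nu>0$ and $\sigma\ge0$ be constants, let $f\in L^2(\Omega)^d$, and let $w\in L^\infty(\Omega)^d$ satisfy $\operatorname{div}w=0$. With
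$$Av=-\nu\Delta v+w\cdot\nabla v+\sigma v,$$
the Oseen problem is
$$Au+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad \int_\Omega p=0. \tag{1}$$
Let $P_k$ denote the polynomials of degree at most $k$. Fix $k\ge2$ and put
$$N=d(\dim P_k-\dim P_{k-2})-1 .$$
Thus $N+1=4k+2$ for $d=2$, and $N+1=3(k+1)^2$ for $d=3$.

### Previous results

Embedded Trefftz methods go back to Lozinski [6] and to Lehrenfeld and Stocker [5]. Lederer, Lehrenfeld and Stocker [3] treated the Stokes problem with $N+1$ unknowns per cell.

To my knowledge, the best Trefftz result for (1) is that of Stocker, Voulis, Lehrenfeld and Lederer [1, Theorem 5.7], again with $N+1$ unknowns per cell. They take $\sigma=0$, a simplicial mesh and a cellwise $W^{1,4}$ field $w$. They impose a resolution condition which, by Sobolev embedding, implies
$$h_T\|w\|_{L^\infty(T)}\le C\nu\quad\text{for every cell }T. \tag{2}$$
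They prove well-posedness, quasi-optimality and, in the DG $H^1$ norm,
$$\|u-u_h\|_{1,h}\le Ch^\ell\big(|u|_{H^{\ell+1}}+\nu^{-1}\|p\|_{H^\ell}\big),\qquad 1\le\ell\le k. \tag{3}$$
The hypothesis $\operatorname{div}w=0$ is not listed in [1]. It is the condition that makes their Temam convection form consistent, and their proof uses consistency.

Condition (2) arises because convection is treated as a perturbation of the Stokes operator, following [4]. The Navier–Stokes sequel [2] needs it too. In [1, §6.2] the authors observe a loss of accuracy for dominant convection and leave that regime open.

Robust estimates are known for other discretisations. Pressure-robust estimates of order $h^{k+1/2}$ hold for stabilised divergence-free finite elements [7, 8]. A pressure-robust, Reynolds-semi-robust hybrid method on general meshes is given in [9]. Those methods use full finite element spaces or unknowns on every face.

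### New results

We construct a method with $N+1$ unknowns per cell, coupled only between face neighbours, with the following properties (Theorem 1).

1. It is uniquely solvable for **all** $\nu,\sigma,w$ and all mesh sizes. Cells may be polytopes with arbitrarily many, arbitrarily small faces.
2. For $2\le\ell\le k$, its energy error is at most
$$C\big(\nu+h\|w\|_{L^\infty}+\sigma h^2\big)^{1/2}h^\ell|u|_{H^{\ell+1}},$$
with $C$ independent of $\nu,\sigma,w$. Neither the pressure nor any derivative of $w$ appears. Under the hypotheses of [1] we obtain (3), for all $1\le\ell\le k$, **without the pressure term**.
3. For $\sigma>0$ and $\nu\le h$, the $L^2$ errors of velocity and pressure are at most $Ch^{k+1/2}|u|_{H^{k+1}}$, with $C$ independent of $\nu$.
4. For fixed coefficients and an $H^2$-regular dual problem, the $L^2$ velocity error is $O(h^{k+1})$. In [1] this rate is observed only numerically.

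Proposition 8 shows that neither item 1 nor item 2 holds for the unmodified method.

Several ingredients are borrowed:

- cellwise divergence-free velocities [17];
- local elimination of the pressure [3, 1];
- least-squares and pressure-jump stabilisation [11, 12];
- the idea of selecting local spaces by an eigenproblem [10].

The main new ingredient is Theorem 3, which replaces the perturbation argument by an algebraic one.

## 2. The method and the main theorem

### 2.1 Meshes and weights

The mesh $\mathcal T$ is a finite partition of $\Omega$ into Lipschitz polytopes $T$ of diameter $h_T$, and $h=\max h_T$. For a fixed $\gamma\in(0,1)$ we assume:

- each $T$ is star-shaped with respect to a ball $B(x_T,\gamma h_T)\subset T$;
- $h_T\ge\gamma h_{T'}$ whenever $T$ and $T'$ share a face.

On such cells the Poincaré inequality, polynomial inverse inequalities and the Bramble–Hilbert lemma hold with uniform constants [13]. So does the trace inequality
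$$h_T\|v\|_{\partial T}^2\le C\big(\|v\|_T^2+h_T^2\|\nabla v\|_T^2\big),$$
which follows from the divergence theorem applied to $v^2(x-x_T)$.

Norms and inner products are those of $L^2$ unless marked otherwise, and derivatives of broken functions are taken cellwise. $\Pi^0$ is the cellwise mean. The set of faces is $\mathcal F$, and the set of interior faces is $\mathcal F^i$. On an interior face with normal $n$ pointing from $T^+$ to $T^-$, set $[v]=v^+-v^-$ and $\{v\}=(v^++v^-)/2$. On boundary faces $n$ points outward and $[v]=\{v\}=v$.

A bounded divergence-free field has a normal trace that obeys Green's formula and satisfies $|w\cdot n|\le\|w\|_{L^\infty(T)}$ on $\partial T$ [14]. This trace is single-valued on interior faces. Put $w_F=w\cdot n$ on interior faces and $w_F=\frac12w\cdot n$ on boundary faces.

Let $\omega_T$ be the union of $T$ and its face neighbours. Define
$$\mu_T=\nu+h_T\|w\|_{L^\infty(T)}+\sigma h_T^2,\qquad \bar\mu_T=\nu+h_T\|w\|_{L^\infty(\omega_T)}+\sigma h_T^2,$$
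$$\tau|_T=h_T^2/\mu_T,\qquad \beta|_F=\max_{T:\,F\subset\partial T}\mu_T/h_T .$$

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $k,d,\gamma$ and on the fixed method parameters introduced below ($\kappa$, $\lambda$ and the reference balls). On $\partial T$,
$$|w_F|\le\beta,\qquad \mu_T/h_T\le\beta\lesssim\bar\mu_T/h_T. \tag{4}$$

### 2.2 Potential operators

For each cell or ball $D$, fix a linear map $\mathcal K_D:L^2(D)^d\to H^1(D)$ whose values have mean zero and which satisfies
$$\nabla\mathcal K_D\nabla\phi=\nabla\phi\quad(\phi\in H^1(D)),\qquad \|\nabla\mathcal K_Dg\|_D\le\kappa\|g\|_D .$$

An explicit choice is the regularised Poincaré integral
$$x\mapsto\int\theta(y)\int_0^1g(y+t(x-y))\cdot(x-y)\,dt\,dy,$$
minus its mean. Here $\theta$ is a fixed smooth bump of integral one, rescaled to the ball with respect to which $D$ is star-shaped. This operator maps $\nabla\phi$ to $\phi-\int\theta\phi$, maps polynomials to polynomials, and is bounded from $L^2$ to $H^1$ [15]. Extending $g$ by zero to a concentric ball containing $D$ and rescaling shows that $\kappa$ depends only on $d$, $\gamma$ and the bump.

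Write $\mathcal K$ for the cellwise operator, and set $R_Dg=g-\nabla\mathcal K_Dg$. With $(\operatorname{curl}g)_{ij}=\partial_ig_j-\partial_jg_i$, we have
$$R_D\nabla\phi=0,\qquad \|R_Dg\|_D\lesssim\|g\|_D,\qquad \operatorname{curl}R_Dg=\operatorname{curl}g. \tag{5}$$

### 2.3 The local eigenproblem

Since $w$ may concentrate inside a cell, we measure residuals on a fixed family of small balls, each with its own weight. Section 6 shows when the balls can be dropped.

Put $k_*=(d^2+d+1)k$. Fix points $y_1,\dots,y_J\in B(0,\frac12)$ that are unisolvent for $P_{k_*}$, with Lagrange basis $l_1,\dots,l_J$. Fix $r\in(0,\frac12)$ with $r\sum_j\|\nabla l_j\|_{L^\infty(B(0,1))}<1$. Let $\mathcal B_T$ consist of the balls $x_T+\gamma h_TB(y_j,r)\subset T$. They have the following property.

> **(Z)** For every nonzero $\delta\in P_{k_*}$ there is $B\in\mathcal B_T$ such that $\delta$ has no zero in $\overline B$.

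Indeed, work in reference coordinates and choose $j$ maximising $|\delta(y_j)|$. The Lagrange expansion gives $|\delta(y)-\delta(y_j)|<|\delta(y_j)|$ for $|y-y_j|\le r$.

For $B\in\mathcal B_T$ put $\mu_B=\nu+h_T|B|^{-1/2}\|w\|_B+\sigma h_T^2$. Define
$$\langle g,g'\rangle_T=\sum_{B\in\mathcal B_T}\frac{h_T^2}{\mu_B^2}(R_Bg,R_Bg')_B,\qquad \rho_T(g)=\langle g,g\rangle_T^{1/2}. \tag{6}$$
This form vanishes whenever one argument is a gradient.

Let $V=\{v\in P_k^d:\operatorname{div}v=0\}$. Choose an $L^2(T)$-orthogonal basis $\phi_1,\phi_2,\dots$ of $V$ with
$$\langle A\phi_i,Av\rangle_T=s_i^2\,h_T^{-2}(\phi_i,v)_T\quad\forall v\in V,\qquad 0\le s_1\le s_2\le\cdots. \tag{7}$$
Ties are broken arbitrarily. Set
$$V_T^{\rm lo}=\operatorname{span}\{\phi_i:i\le N\},\qquad V_T^{\rm hi}=\operatorname{span}\{\phi_i:i>N\}.$$
The global Trefftz space is
$$\mathbb T_h=\Big\{(v,\,q_0-\mathcal KAv):\ v|_T\in V_T^{\rm lo},\ q_0|_T\in P_0,\ \int_\Omega q_0=0\Big\}.$$
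It has $N+1$ unknowns per cell and one mean-value constraint, exactly as in [1].

For $g\in L^2(\Omega)^d$, define the particular solution $U_g=(u_g,\mathcal K(g-Au_g))$ by
$$u_g|_T\in V_T^{\rm hi},\qquad \langle Au_g-g,Av\rangle_T=0\quad\forall v\in V_T^{\rm hi}. \tag{8}$$
Theorem 3 shows that (8) is uniquely solvable.

### 2.4 The global problem

Let $Y$ be the space of pairs $X=(v,q)$ with $v$ cellwise $H^2$ and cellwise divergence-free, and $q$ cellwise $H^1$. Put $\mathcal LX=Av+\nabla q$. For $X=(v,q)$ and $\Xi=(\eta,\pi)$ define $a_h=a_s+a_c$, where
$$\begin{aligned}
a_s(X,\Xi)={}&\nu(\nabla v,\nabla\eta)-\nu(\{\partial_nv\},[\eta])_{\mathcal F}-\nu([v],\{\partial_n\eta\})_{\mathcal F}+\sigma(v,\eta)\\
&+\lambda(\beta[v],[\eta])_{\mathcal F}+(\beta^{-1}[q],[\pi])_{\mathcal F^i}+(\tau\mathcal LX,\mathcal L\Xi),\\[2pt]
a_c(X,\Xi)={}&(w\cdot\nabla v+\nabla q,\eta)-(w_F[v],\{\eta\})_{\mathcal F}\\
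&-([q],\{\eta\}\cdot n)_{\mathcal F^i}-([v]\cdot n,\{\pi\})_{\mathcal F}.
\end{aligned}$$

**Method.** Find $U_h=(u_h,p_h)\in U_f+\mathbb T_h$ such that
$$a_h(U_h,X)=(f,v+\tau\mathcal LX)\qquad\forall X=(v,q)\in\mathbb T_h. \tag{9}$$

The energy norm is
$$\begin{aligned}\|X\|_{\rm DG}^2={}&\nu\|\nabla v\|^2+\nu\sum_Th_T^2|v|_{H^2(T)}^2+\sigma\|v\|^2+\|\tau^{1/2}\mathcal LX\|^2\\&+\|\beta^{1/2}[v]\|_{\mathcal F}^2+\|\beta^{-1/2}[q]\|_{\mathcal F^i}^2 .\end{aligned}$$
Since $\beta\ge\nu/h_T$, it controls the norm $\nu^{1/2}\|v\|_{1,h}$ of [1].

To measure approximation, put
$$\Theta_T=\max_{B\in\mathcal B_T}\frac{\mu_T}{\mu_B}\le1+\frac{h_T\|w\|_{L^\infty(T)}}{\nu},\qquad \|\eta\|_{\sharp,T}^2=\sum_{j=0}^2h_T^{2j-2}|\eta|_{H^j(T)}^2,$$
$$\|\eta\|_{*,T}=\|\eta\|_{\sharp,T}+\min\big\{h_T^{d/2}\|\nabla\eta\|_{L^\infty(T)},\ \Theta_T\|\nabla\eta\|_T\big\},$$
$$\mathcal E(u)^2=\sum_T\bar\mu_T\min_{v\in V}\|u-v\|_{*,T}^2 .$$

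**Theorem 1.** There is $\lambda_0=\lambda_0(k,d,\gamma)$ with the following property. Fix $\lambda\ge\lambda_0$. Let $\nu>0$, $\sigma\ge0$, the divergence-free field $w\in L^\infty(\Omega)^d$ and the mesh of §2.1 be arbitrary.

**(i) Stability and pressure robustness.** We have $\|X\|_{\rm DG}^2\lesssim a_h(X,X)$ on $\mathbb T_h$, and (9) has a unique solution. Replacing $f$ by $f+\nabla\phi$, $\phi\in H^1(\Omega)$, does not change $u_h$.

In (ii)–(iv), assume that the solution $U=(u,p)$ of (1) lies in $H^2(\Omega)^d\times H^1(\Omega)$.

**(ii) Quasi-optimality.** We have $\|U-U_h\|_{\rm DG}\lesssim\mathcal E(u)$. If $u$ is cellwise $H^{\ell+1}$ with $2\le\ell\le k$, then
$$\|U-U_h\|_{\rm DG}^2\lesssim\sum_T\big(\nu+h_T\|w\|_{L^\infty(\omega_T)}+\sigma h_T^2\big)\,h_T^{2\ell}\,|u|_{H^{\ell+1}(T)}^2. \tag{10}$$
For $\ell=1$, (10) holds with an extra factor $\Theta_T^2$ in each summand.

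**(iii) Pressure error.** With $C_\Omega$ depending only on $\Omega$,
$$\|p-p_h\|\lesssim C_\Omega\Big(\big(\sigma+\max_T\bar\mu_T\big)^{1/2}\mathcal E(u)+\|w\|_{L^\infty}\|u-u_h\|\Big).$$

**(iv) $L^2$ velocity error.** Suppose that for every $e\in L^2(\Omega)^d$ the solution of
$$-\nu\Delta z-w\cdot\nabla z+\sigma z-\nabla t=e,\quad \operatorname{div}z=0,\quad z|_{\partial\Omega}=0,\quad \int_\Omega t=0 \tag{11}$$
satisfies $\|z\|_{H^2}+\|t\|_{H^1}\le C_{\rm reg}\|e\|$. Then $\|u-u_h\|\le Ch\,\mathcal E(u)$. This last constant also depends on $\nu,\sigma,\|w\|_{L^\infty},\Omega$ and $C_{\rm reg}$.

Under (2) with $\sigma=0$ we have $\Theta_T\le C$ and $\bar\mu_T\le C\nu$, so (ii) gives (3) without the pressure term. Item 3 of the introduction follows from (ii) and (iii), because $\|U-U_h\|_{\rm DG}\ge\sigma^{1/2}\|u-u_h\|$. Item 4 follows from (iv).

## 3. A uniform spectral gap

We use two elementary facts.

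First, a nonzero homogeneous constant-coefficient differential operator of order $j$ maps $P_m$ onto $P_{m-j}$. Indeed, its adjoint for the Fischer inner product $(p,q)\mapsto(p(\partial)q)(0)$ is multiplication by its symbol, which is injective. Applied to $\Delta$, this gives
$$P_k^d=V+\nabla P_{k+1},\qquad \dim V=d\dim P_k-\dim P_{k-1}.$$

Second, the kernel of curl on $P_{k-2}^d$ is $\nabla P_{k-1}$. Hence
$$\dim V-\dim\operatorname{curl}P_{k-2}^d=N. \tag{12}$$

For a triple $\zeta=(\alpha,b,G)$ of a scalar, a vector and a matrix field, define
$$(L_\zeta v)_{ij}=(-\alpha\Delta+b\cdot\nabla)(\operatorname{curl}v)_{ij}+\sum_l\big(G_{il}\partial_lv_j-G_{jl}\partial_lv_i\big).$$
For polynomial $v$, the product rule gives, in the sense of distributions,
$$\operatorname{curl}Av=L_\zeta v\quad\text{with}\quad\zeta=(\nu,w,G),\quad G_{il}=\partial_iw_l+\sigma\delta_{il}. \tag{13}$$

**Lemma 2.** Let $\zeta=(\alpha,b,G)$ have polynomial entries of any degree, and suppose $(\alpha,b,G+G^\top)\not\equiv0$. Then $S=\{v\in V:L_\zeta v=0\}$ has dimension at most $N$.

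*Proof.* Take the first of $\alpha$, $b$, $G+G^\top$ that is not identically zero. Since $V$ is translation invariant, we may assume it is nonzero at the origin. In the three cases $L_\zeta$ has order $m=3,2,1$ respectively. Let $L^0$ be its part of order $m$, with coefficients frozen at the origin.

Let $0\ne v\in S$, and let $\tilde v\in V$ be its nonzero homogeneous part of lowest degree $j$. If $j\ge m$, then $L^0\tilde v$ is the homogeneous part of degree $j-m$ of $L_\zeta v$, so it vanishes. If $j<m$, it vanishes trivially. By Gaussian elimination with monomials ordered by degree, $S$ has a basis whose lowest parts are linearly independent. Therefore $\dim S\le\dim\ker(L^0|_V)$.

*Cases $m=3,2$.* Here $L^0=\operatorname{curl}\circ D$, with $D=-\alpha(0)\Delta$ or $D=b(0)\cdot\nabla$. Since $L^0$ annihilates gradients,
$$L^0V=\operatorname{curl}DP_k^d\supset\operatorname{curl}P_{k-2}^d .$$
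The claim follows from (12).

*Case $m=1$.* For divergence-free $v$,
$$\sum_i\partial_i(L^0v)_{ij}=Dv_j,\qquad D=\sum_{i,l}G_{il}(0)\partial_i\partial_l\neq0 .$$
Hence $\ker(L^0|_V)$ lies in $\{v\in P_k^d:Dv=0\}$. That space has dimension $N+1$ and contains the field $v(x)=x$, which is not in $V$. ∎

**Theorem 3.** For $k\ge3$, the eigenvalues in (7) satisfy $s_{N+1}\gtrsim1$, uniformly in $T,\nu,\sigma,w$. Consequently, for all $k\ge2$,
$$\|y\|_{\sharp,T}\lesssim\rho_T(Ay)\qquad\forall y\in V_T^{\rm hi}. \tag{14}$$

The index $N+1$ is optimal. For $w=0$ and $\sigma=0$, the case $m=3$ above shows that $\operatorname{curl}A$ has an $N$-dimensional kernel on $V$, so $s_N=0$.

*Proof.* For $k=2$, (12) gives $V_T^{\rm hi}=\{0\}$. Let $k\ge3$.

*Step 1: scaling.* Substitute $x=x_T+h_T\hat x$ and replace $(\nu,w,\sigma)$ by $(\nu,h_Tw,h_T^2\sigma)$. This leaves the numbers $\mu_B$ and $s_i$ unchanged. So we may assume $h_T=1$ and $x_T=0$. Then $T\subset B(0,1)$, and $\mathcal B=\mathcal B_T$ is a fixed family of balls in $B(0,\gamma)$.

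Let $\mathfrak a=(\nu,w,\sigma)$ range over all triples with $\nu>0$, $\sigma\ge0$ and $w$ bounded and divergence-free on $B(0,\gamma)$. Define seminorms on $V$ by
$$\varphi_{\mathfrak a}(v)=\max_{B\in\mathcal B}\mu_B^{-1}\|\operatorname{curl}Av\|_{H^{-1}(B)} .$$
By (5), and because $\|Av\|_B\lesssim\mu_B\|v\|_{W^{2,\infty}(B)}$,
$$\varphi_{\mathfrak a}(v)\lesssim\rho_T(Av),\qquad \varphi_{\mathfrak a}(v)\lesssim\|v\|_{B(0,1)}. \tag{15}$$
Hence
$$\Phi(v_0,\dots,v_N)=\inf_{\mathfrak a}\sum_{i=0}^N\varphi_{\mathfrak a}(v_i)$$
is an infimum of uniformly Lipschitz functions, and so is continuous on $V^{N+1}$. It does not depend on $T$.

In Steps 2 and 3 we fix a linearly independent tuple $v_0,\dots,v_N$ and show that $\Phi$ is positive there.

*Step 2: recovering the coefficients from the residuals.* The expression $L_\zeta v$ contains no derivative of $\zeta$. Thus
$$(L_\zeta v_i)_{i=0}^N=M(x)\zeta,$$
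where the matrix $M$ has $d^2+d+1$ columns and entries in $P_{k-1}$. Let $\Sigma$ be the constant matrix with $\Sigma(\alpha,b,G)=(\alpha,b,\frac12(G+G^\top))$.

Work over the field $\mathbb R(x)$ of rational functions. Suppose $M\zeta=0$. After clearing denominators, $\zeta$ is polynomial and $L_\zeta$ annihilates $N+1$ independent elements of $V$. Lemma 2 gives $\Sigma\zeta=0$. Thus $\ker M\subset\ker\Sigma$, and the rows of $\Sigma$ lie in the row space of $M$.

Let $\delta$ be a nonzero minor of $M$ of maximal size. Then $\delta\in P_{k_*}$, and the rows of $M$ used in this minor form a basis of the row space. By Cramer's rule,
$$\Sigma=QM\quad\text{for a matrix }Q\text{ such that }\delta Q\text{ is polynomial}.$$

By (Z), $Q$ is smooth on the closure of some $B\in\mathcal B$. Multiplication by $Q$ is then bounded on $H^{-1}(B)$. Both $Q$ and $B$ depend on the tuple only, not on $\mathfrak a$.

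Apply $\Sigma=QM$ to the distribution $\zeta$ of (13). Writing $\varepsilon(w)$ for the symmetric gradient, we obtain
$$\nu+\|w\|_{H^{-1}(B)}+\|\varepsilon(w)+\sigma I\|_{H^{-1}(B)}\le C_1\sum_i\|\operatorname{curl}Av_i\|_{H^{-1}(B)}, \tag{16}$$
with $C_1$ independent of $\mathfrak a$.

*Step 3: Korn's inequality in $H^{-1}$.* The trace of $\varepsilon(w)+\sigma I$ is $d\sigma$. So the left side of (16) controls $\sigma$, and then also $\|\varepsilon(w)\|_{H^{-1}(B)}$.

Nečas' inequality (see [16, §2]) states that, on a bounded Lipschitz domain and for every integer $m$,
$$\|g\|_{H^m}\le C\big(\|g\|_{H^{m-1}}+\|\nabla g\|_{H^{m-1}}\big).$$
Apply it on $B$ to $w$ with $m=0$ and to $\nabla w$ with $m=-1$. Together with $\partial_i\partial_jw_l=\partial_i\varepsilon_{jl}+\partial_j\varepsilon_{il}-\partial_l\varepsilon_{ij}$, this gives
$$\|w\|_B\le C\big(\|w\|_{H^{-1}(B)}+\|\varepsilon(w)\|_{H^{-1}(B)}\big).$$
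So (16) implies $\mu_B\le C_2\sum_i\|\operatorname{curl}Av_i\|_{H^{-1}(B)}$, with $C_2$ independent of $\mathfrak a$. Hence $\Phi(v_0,\dots,v_N)\ge1/C_2>0$.

*Step 4: compactness.* The $L^2(B(0,1))$-orthonormal tuples form a compact subset of $V^{N+1}$, so $\Phi\ge c>0$ on it. Every $(N+1)$-dimensional subspace of $V$ therefore contains some $v$ with
$$\|v\|_T\le\|v\|_{B(0,1)}=1,\qquad \varphi_{\mathfrak a}(v)\ge c/(N+1).$$
By (15) and the Courant–Fischer principle, $s_{N+1}\gtrsim1$.

Finally, in the original variables, the inverse inequality gives $\|y\|_{\sharp,T}\lesssim h_T^{-1}\|y\|_T\le s_{N+1}^{-1}\rho_T(Ay)$ for $y\in V_T^{\rm hi}$. ∎

## 4. Approximation

For $\Xi=(\eta,\pi)\in Y$ put
$$\|\Xi\|_\sharp^2=\sum_T\Big(\bar\mu_T\|\eta\|_{\sharp,T}^2+\mu_T^{-1}\big(\|\pi\|_T^2+h_T^2\|\nabla\pi\|_T^2\big)\Big).$$
For $\eta\in H^2(T)^d$ we have
$$h_T\|A\eta\|_T\lesssim\mu_T\|\eta\|_{\sharp,T},\qquad \rho_T(A\eta)\lesssim\|\eta\|_{*,T}. \tag{17}$$
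The first bound is immediate. For the second, use (5) and $\nu+\sigma h_T^2\le\mu_B$. The convective term $\|w\cdot\nabla\eta\|_B$ is bounded both by $\|w\|_B\|\nabla\eta\|_{L^\infty(T)}$ and by $\|w\|_{L^\infty(T)}\|\nabla\eta\|_T$. These give the two entries of the minimum in $\|\eta\|_{*,T}$.

**Lemma 4.** Let $Z=(z,t)\in Y$ with $\int_\Omega t=0$, and let $g=\mathcal LZ$. There is $Z_I\in U_g+\mathbb T_h$ with $\|Z-Z_I\|_\sharp\lesssim\mathcal E(z)$.

*Proof.* On each cell let $v\in V$ minimise $\|z-v\|_{*,T}$, and split it as $v=v^{\rm lo}+v^{\rm hi}$. Define
$$z_I=v^{\rm lo}+u_g,\qquad t_I=\mathcal K(g-Az_I)+\Pi^0t .$$
Then $Z_I=(z_I,t_I)\in U_g+\mathbb T_h$.

Put $y=z_I-v=u_g-v^{\rm hi}\in V_T^{\rm hi}$. We use (8), then $\langle Av^{\rm lo},Ay\rangle_T=0$ from (7), then $\rho_T(\nabla t)=0$:
$$\rho_T(Ay)^2=\langle g-Av^{\rm hi},Ay\rangle_T=\langle g-Av,Ay\rangle_T=\langle A(z-v),Ay\rangle_T .$$
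By (14) and (17), $\|y\|_{\sharp,T}\lesssim\|z-v\|_{*,T}$. So $\eta=z-z_I$ satisfies $\|\eta\|_{\sharp,T}\lesssim\|z-v\|_{*,T}$.

Since $t=\mathcal K(g-Az)+\Pi^0t$, the pressure error is exactly $\pi=t-t_I=-\mathcal KA\eta$. By Poincaré's inequality and (17),
$$\|\pi\|_T+h_T\|\nabla\pi\|_T\lesssim h_T\|A\eta\|_T\lesssim\mu_T\|\eta\|_{\sharp,T}.$$
Summing over the cells proves the claim. ∎

**Lemma 5.** Let $z\in H^{\ell+1}(T)^d$ be divergence-free. For $2\le\ell\le k$,
$$\min_{v\in V}\|z-v\|_{*,T}\lesssim h_T^\ell|z|_{H^{\ell+1}(T)} .$$
For $\ell=1$ this holds with an extra factor $\Theta_T$.

*Proof.* Let $v$ be the Taylor polynomial of $z$ of degree $\ell$, averaged over $B(x_T,\gamma h_T)$. Averaged Taylor polynomials commute with derivatives, so $v\in V$. By [13, §4.3], $\|z-v\|_{\sharp,T}\lesssim h_T^\ell|z|_{H^{\ell+1}(T)}$. By the same reference, this bound also holds for $h_T^{d/2}\|\nabla(z-v)\|_{L^\infty(T)}$ when $\ell>d/2$. For $\ell=1$, use the second entry of the minimum and $\Theta_T\ge1$. ∎

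## 5. Proof of Theorem 1

For a cellwise $H^1$ pair $\Xi=(\eta,\pi)$, not necessarily divergence-free, put
$$\|\Xi\|_\flat^2=\sum_T\Big(\|\tau^{-1/2}\eta\|_T^2+\|\beta^{1/2}\eta\|_{\partial T}^2+\|\beta^{-1/2}\pi\|_{\partial T}^2\Big).$$

**Lemma 6.** Let $X=(v,q)$ and $\Xi$ belong to $Y$.

(a) $\|\Xi\|_{\rm DG}+\|\Xi\|_\flat\lesssim\|\Xi\|_\sharp$.

(b) $|a_s(X,\Xi)|\lesssim\|X\|_{\rm DG}\|\Xi\|_{\rm DG}$ and $|a_c(X,\Xi)|\lesssim\|X\|_{\rm DG}\|\Xi\|_\flat$. The second bound holds for every cellwise $H^1$ pair $\Xi$.

(c) $a_c$ is skew-symmetric on $Y$, and $|a_h(X,\Xi)|+|a_h(\Xi,X)|\lesssim\|X\|_{\rm DG}\|\Xi\|_\sharp$.

(d) If $\lambda\ge\lambda_0(k,d,\gamma)$ and $v$ is cellwise in $V$, then $\|X\|_{\rm DG}^2\lesssim a_h(X,X)$.

(e) If $Z=(z,t)\in Y$ with $z\in(H^2\cap H_0^1)(\Omega)^d$ and $t\in H^1(\Omega)$, then
$$a_s(Z,X)=(-\nu\Delta z+\sigma z,v)+(\tau\mathcal LZ,\mathcal LX),\qquad a_c(Z,X)=(w\cdot\nabla z+\nabla t,v).$$

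*Proof.* (a) By (4) and the trace inequality,
$$\|\beta^{1/2}\eta\|_{\partial T}^2\lesssim\bar\mu_T\|\eta\|_{\sharp,T}^2,\qquad \|\beta^{-1/2}\pi\|_{\partial T}^2\lesssim\mu_T^{-1}\big(\|\pi\|_T^2+h_T^2\|\nabla\pi\|_T^2\big).$$
By (17), $\|\tau^{1/2}\mathcal L\Xi\|_T^2\lesssim\mu_T\|\eta\|_{\sharp,T}^2+\mu_T^{-1}h_T^2\|\nabla\pi\|_T^2$. Each remaining squared volume term is at most $\mu_T\|\eta\|_{\sharp,T}^2$.

(b) On $\partial T$ we have $\nu^2/\beta\le\nu h_T$. The trace inequality gives
$$\nu^2\|\beta^{-1/2}\{\partial_nv\}\|_{\mathcal F}^2\le C(d,\gamma)\,\nu\sum_T\big(\|\nabla v\|_T^2+h_T^2|v|_{H^2(T)}^2\big). \tag{18}$$
The bound for $a_s$ follows by Cauchy–Schwarz.

Next, $w\cdot\nabla v+\nabla q=\mathcal LX+\nu\Delta v-\sigma v$, while $\tau\nu^2\le\nu h_T^2$ and $\tau\sigma^2\le\sigma$. Hence
$$\|\tau^{1/2}(w\cdot\nabla v+\nabla q)\|\lesssim\|X\|_{\rm DG}.$$
The bound for $a_c$ follows by Cauchy–Schwarz and $|w_F|\le\beta$.

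(c) Since $w$ and $v$ are divergence-free on each cell, Green's formula gives
$$(w\cdot\nabla v,v)=(w_F[v],\{v\})_{\mathcal F},\qquad (\nabla q,v)=([q],\{v\}\cdot n)_{\mathcal F^i}+([v]\cdot n,\{q\})_{\mathcal F}.$$
So $a_c(X,X)=0$. As $a_s$ is symmetric, the bound follows from (a) and (b).

(d) By the inverse inequality, the right side of (18) is at most $C_0\nu\|\nabla v\|^2$, with $C_0=C_0(k,d,\gamma)$. Therefore
$$2\nu|(\{\partial_nv\},[v])_{\mathcal F}|\le\tfrac12\nu\|\nabla v\|^2+2C_0\|\beta^{1/2}[v]\|_{\mathcal F}^2 .$$
Take $\lambda_0=2C_0+1$ and use $a_c(X,X)=0$. The $H^2$ term in the norm is controlled by the inverse inequality.

(e) All jumps of $z$, and the interior jumps of $\nabla z$ and $t$, vanish. Integrate the viscous term by parts on each cell. ∎

### Proof of (i)

Suppose $X=(v,q)\in\mathbb T_h$ has $\|X\|_{\rm DG}=0$. Then $v$ is cellwise constant with no jumps and zero boundary values, so $v=0$. Then $\nabla q=\mathcal LX=0$, and $q$ has no jumps and mean zero, so $q=0$. Lemma 6(d) now gives coercivity and unique solvability.

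Let $\phi\in H^1(\Omega)$, without loss of generality of mean zero. By (5) and (8),
$$U_{f+\nabla\phi}=U_f+(0,\phi-\Pi^0\phi).$$
Since $(0,\Pi^0\phi)\in\mathbb T_h$, the trial space is shifted by $(0,\phi)$. By Lemma 6(e), $a_h((0,\phi),X)=(\nabla\phi,v+\tau\mathcal LX)$. So the new solution is $(u_h,p_h+\phi)$.

### Proof of (ii)

Put $E=(e,\epsilon)=U-U_h$. Lemma 6(e) and (9) give
$$a_h(E,X)=0\qquad\forall X\in\mathbb T_h. \tag{19}$$
Take $U_I$ from Lemma 4, and put $X=U_h-U_I\in\mathbb T_h$. By Lemma 6(c) and (d),
$$\|X\|_{\rm DG}^2\lesssim a_h(X,X)=a_h(U-U_I,X)\lesssim\|U-U_I\|_\sharp\|X\|_{\rm DG}.$$
The triangle inequality and Lemma 6(a) give $\|E\|_{\rm DG}\lesssim\|U-U_I\|_\sharp\lesssim\mathcal E(u)$. Lemma 5 gives (10) and the case $\ell=1$.

### Proof of (iii)

Since $\epsilon$ has mean zero, there is $z\in H_0^1(\Omega)^d$ with $\operatorname{div}z=\epsilon$ and $\|z\|_{H^1}\le C_\Omega\|\epsilon\|$ [16]. Cellwise integration by parts gives
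$$a_c(E,(z,0))=-(e,w\cdot\nabla z)-\|\epsilon\|^2 .$$

Let $z_0=\Pi^0z$. On each cell $Az_0=\sigma z_0$ is a gradient, so $\rho_T(Az_0)=0$. By Theorem 3, $z_0|_T\in V_T^{\rm lo}$. With $q=-\mathcal K(\sigma z_0)$, we therefore have
$$X_0=(z_0,q)\in\mathbb T_h,\qquad \nabla q=-\sigma z_0,\qquad \mathcal LX_0=0 .$$
Put $\Xi=(z,0)-X_0$. By (19),
$$\|\epsilon\|^2=-(e,w\cdot\nabla z)-a_c(E,\Xi)+a_s(E,X_0). \tag{20}$$

The Poincaré and trace inequalities, (4) and $\tau\sigma^2\le\sigma$ give
$$\|\Xi\|_\flat^2\lesssim\sum_T\big(\bar\mu_T\|\nabla z\|_T^2+\sigma\|z\|_T^2\big).$$
Since $[z_0]=-[z-z_0]$, we also have $\|X_0\|_{\rm DG}\lesssim\sigma^{1/2}\|z\|+\|\Xi\|_\flat$. Insert these bounds in (20), apply Lemma 6(b) and part (ii), and divide by $\|\epsilon\|$.

### Proof of (iv)

Here $C$ may depend on the quantities listed in (iv). Since $h\le\operatorname{diam}\Omega$, all of $\mu_B,\mu_T,\bar\mu_T,\Theta_T$ lie between $1/C$ and $C$.

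Let $Z=(z,t)$ solve (11) with $e=u-u_h$, and put $g=\mathcal LZ$. Then $\|g\|\le C\|e\|$. By Lemma 6(c) and (e),
$$a_h(E,Z)=a_s(Z,E)-a_c(Z,E)=\|e\|^2+(\tau g,\mathcal LE).$$

Lemmas 4 and 5, with $\ell=1$, give $Z_I\in U_g+\mathbb T_h$ with $\|Z-Z_I\|_\sharp\le Ch\|e\|$. By (14) and (8),
$$\|u_g\|_{\sharp,T}\lesssim\rho_T(Au_g)\le\rho_T(g)\le Ch_T\|g\|_T .$$
Together with (17) and Poincaré's inequality, this gives $\|U_g\|_\sharp\le Ch\|g\|$.

Since $Z_I-U_g\in\mathbb T_h$, (19) and Lemma 6(c) yield
$$\|e\|^2=a_h(E,Z-Z_I+U_g)-(\tau g,\mathcal LE)\le Ch\|E\|_{\rm DG}\|e\| .$$
Part (ii) completes the proof of Theorem 1. ∎

## 6. A cheaper local problem

The number of balls is independent of the mesh size and the coefficients, but it is large. In the usual situations, (6) can be replaced by the single integral
$$\langle g,g'\rangle_T'=h_T^2\mu_T^{-2}(R_Tg,R_Tg')_T. \tag{21}$$
Let $\rho_T'$ and $s_i'$ be the corresponding quantities in (6) and (7).

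**Proposition 7.** Let $k\ge3$ and fix $s_*>0$. Theorem 1 remains true if (21) is used on any set of cells on which $s_{N+1}'\ge s_*$. Its constants then also depend on $s_*$. Moreover $s_{N+1}'\gtrsim1/\Theta_T$, and:

- if $w|_T\in P_m^d$, then $\Theta_T\lesssim C(m)$, whatever the size of $w$;
- if $w$ is Lipschitz on $T$ and $\sigma>0$, then $\Theta_T\le1+\operatorname{Lip}(w|_T)/\sigma$.

*Proof.* Sections 4 and 5 use four properties of $\rho_T$:

- it vanishes on gradients;
- it satisfies (14);
- it satisfies (17);
- $\rho_T(g)\lesssim\nu^{-1}h_T\|g\|_T$.

For $\rho_T'$, (14) follows from $s_{N+1}'\ge s_*$. The other three follow from (5) and the first bound in (17).

On $B\in\mathcal B_T$ we have $R_Bg=R_B(R_Tg)$. Hence $\rho_T\lesssim\Theta_T\rho_T'$. Theorem 3 and the Courant–Fischer principle give $s_{N+1}'\gtrsim1/\Theta_T$.

The first bound on $\Theta_T$ is equivalence of norms on $P_m$ after scaling. The second follows from $\|w\|_{L^\infty(T)}\le|B|^{-1/2}\|w\|_B+h_T\operatorname{Lip}(w|_T)$. ∎

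Both cases allow stagnation points and arbitrarily small $\nu$. The number $s_{N+1}'$ is computed together with the basis, so the test $s_{N+1}'\ge s_*$ needs no extra work.

## 7. The original method cannot satisfy Theorem 1

Take $d=2$, $k=3$ and $\sigma=0$. On each cell, the method of [1] requires $(u_h,p_h)\in P_3^2\times P_2$ and
$$\operatorname{div}u_h=0,\qquad (Au_h+\nabla p_h-f,\xi)_T=0\quad\forall\xi\in P_1^2. \tag{22}$$

**Proposition 8.** Suppose the mesh contains an equilateral triangle $T$. There is a polynomial $p$ such that the following hold for $f=\nabla p$, whose exact velocity is $u=0$.

(a) For every $\nu$ and $w$, any solution of (22) has $u_h\ne0$.

(b) For every $\nu>0$ there is a divergence-free $w\in P_4^2$ for which (22) has no solution.

*Proof.* Centre $T$ at the origin and test with $\xi=x^\perp=(-x_2,x_1)$. Let $\Gamma$ be the group generated by the rotation through $2\pi/3$.

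The functional $q\mapsto(\nabla q,x^\perp)_T$ is $\Gamma$-invariant and vanishes on radial functions. The $\Gamma$-average of any $q\in P_2$ is radial, so the functional vanishes on $P_2$. It also equals $\int_{\partial T}q\,x^\perp\cdot n$, and $x^\perp\cdot n\not\equiv0$. Hence it is nonzero on some polynomial $p$. For this $p$, (22) implies
$$(Au_h,x^\perp)_T=(\nabla p,x^\perp)_T\ne0. \tag{23}$$
This proves (a).

Every divergence-free $v\in P_3^2$ has the form $(\nabla\psi)^\perp$ with $\psi\in P_4$. Direct calculation gives
$$\Delta v\cdot x^\perp=x\cdot\nabla\Delta\psi,\qquad (w\cdot\nabla v)\cdot x^\perp=w\cdot\nabla(x\cdot\nabla\psi-\psi).$$

Let $\chi$ be the function on $\partial T$ that equals the Legendre polynomial of degree 4 on each edge. Its arclength primitive, started at a vertex, vanishes at all three vertices. So this primitive is the trace of a quintic. The rotated gradient of that quintic, with the appropriate sign, is a divergence-free $w_0\in P_4^2$ with $w_0\cdot n=\chi$.

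For $w=c\nu w_0$ we obtain $(Av,x^\perp)_T=\nu\big(c\Lambda_2(\psi)-\Lambda_1(\psi)\big)$, where
$$\Lambda_1(\psi)=\int_Tx\cdot\nabla\Delta\psi,\qquad \Lambda_2(\psi)=\int_{\partial T}\chi\,(x\cdot\nabla\psi-\psi).$$
Both functionals vanish on $P_3$: the first because $\int_Tx=0$, and the second by Legendre orthogonality. Both are $\Gamma$-invariant, and the $\Gamma$-average of a homogeneous quartic is a multiple of $|x|^4$. So on $P_4$ each is determined by its value at $|x|^4$.

Now $\Lambda_2(|x|^4)=3\int_{\partial T}\chi|x|^4>0$, because $|x|^4$ is a monic quartic in arclength on each edge. Choose $c=\Lambda_1(|x|^4)/\Lambda_2(|x|^4)$. Then $(Av,x^\perp)_T=0$ for every divergence-free cubic $v$, so (23) cannot hold. This proves (b). ∎

Both obstructions lie in the local equations. No choice of penalty parameter or numerical flux removes them.

## 8. Scope

As in [1], integrals are assumed exact, and the dependence of the constants on $k$ is not tracked. The constant in Theorem 3 comes from compactness. With the Poincaré integral, the discrete pressure is piecewise polynomial when $w$ and $f$ are, and is otherwise given by that explicit integral. Estimate (10) has a coefficient-independent constant, but the norms of $u$ in it may themselves grow as $\nu\to0$. The nonlinear problem of [2] is not treated, and no numerical experiments are reported.
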